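\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ind}{\operatorname{ind}}

\title{Subgraph counts are Taylor coefficients:\\
an elementary proof of the equivalence\\ of left and right convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of bounded degree graphs converges locally if and only if its
normalized log-partition functions converge for all target graphs with weights
close to $1$. We give a short, self-contained proof of this theorem of Borgs,
Chayes, Kahn and Lov\'asz, in the form and with the constant stated by
L.~M.~Lov\'asz. One vertex-deletion estimate replaces cluster expansions and
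cumulant bounds. One identity replaces the inversion of matrices indexed by
graphs: for connected $F$, the number of injective homomorphisms $F\to G$ is a
single Taylor coefficient of a log-partition function of $G$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. Let
$\inj(F,G)$ count the injective homomorphisms $F\to G$, and let $\ind(F,G)$
count the embeddings of $F$ as an induced subgraph. A sequence $(G_n)$ of
bounded degree graphs is \emph{left convergent} (Benjamini and Schramm
\cite{BS}) if $\ind(F,G_n)/|G_n|$ converges for every connected $F$. We may and
will use $\inj$ in place of $\ind$, because
\[
\inj(F,G)=\sum_{F'}\ind(F',G),\qquad
\ind(F,G)=\sum_{F'}(-1)^{|E(F')\setminus E(F)|}\inj(F',G),
\]
where $F'$ runs over the supergraphs of $F$ on $V(F)$, all of which are
connected.

A \emph{target} $H$ consists of a set $Q$ of $q$ vertices, called colours, with
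vertex weights $w_i>0$ and edge weights $w_{ij}=w_{ji}>0$ for all $i,j\in Q$,
loops included. Put
\[
t(G,H)=q^{-|G|}\sum_{x\colon V(G)\to Q}\ \prod_{v\in V(G)}w_{x_v}
\prod_{uv\in E(G)}w_{x_ux_v}.
\]
We prove the following result, which is Theorem~1 of \cite{LML}.

\begin{theorem}
Let $(G_n)$ be a sequence of graphs with all degrees at most $D$, where
$D\ge1$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $(G_n)$ is left convergent.
\item[\rm(ii)] $\frac1{|G_n|}\log t(G_n,H)$ converges for every target $H$ with
all vertex and edge weights in $[e^{-1/(4eD)},e^{1/(4eD)}]$.
\item[\rm(iii)] For every $q$ there is $\varepsilon_q>0$ such that
$\frac1{|G_n|}\log t(G_n,H)$ converges for every target $H$ on $q$ vertices with
all weights in $[e^{-\varepsilon_q},e^{\varepsilon_q}]$.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL} first proved such an equivalence.
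They pass from left to right convergence in two ways: by Dobrushin's uniqueness
theorem, which covers a larger class of targets than (ii), and by the cluster
expansion. Their converse uses targets with zero weights. It combines the
cluster expansion with the invertibility of matrices of homomorphism numbers.

The shortest proof of both directions that we know is that of L.~M.~Lov\'asz
\cite{LML}, who compares both kinds of convergence with the convergence of Taylor
coefficients. To bound the coefficients he quotes a theorem of F\'eray, M\'eliot
and Nikeghbali \cite{FMN}, which rests on a spanning tree bound for joint
cumulants. To recover subgraph counts he expands cumulants over set partitions,
and shows by a factorization that a matrix indexed by edge-labelled multigraphs
has full column rank.

Left-to-right implications can also be deduced from the absence of complex zeros
of partition functions; see Ab\'ert and Hubai \cite{AH}, Csikv\'ari and Frenkel
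\cite{CF}, and Regts \cite{Regts}. For unit vertex weights, Barvinok and Sober\'on
\cite{BaSo} showed that there are no zeros when $|w_{ij}-1|\le0.35/D$. Their
proof is a simultaneous induction on three statements about pinned partition
functions, the angles between them and their derivatives, supported by three
lemmas.

\paragraph{What is new.}
Our contribution is the proof. We keep the Taylor coefficient plan of \cite{LML}
and replace both of its difficult steps.
\begin{itemize}
\item The coefficient bound (Lemma~\ref{lem:bound}) comes from one estimate,
proved by deleting a vertex and applying the triangle inequality. It needs no
cumulant bounds, tree counting, polymers, couplings or angle estimates. Bounds of
this kind are known, with better constants \cite{BaSo}; the gain is the short
proof. The induction is modelled on the local lemma \cite{EL}, Dobrushin's
inductive method \cite{Dob} and the Kirkwood--Salsburg equations
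\cite[Chapter~4]{Ruelle}.
\item For the converse we show that $\inj(F,G)$ \emph{equals} one Taylor
coefficient (Lemma~\ref{lem:read}), so no linear independence or rank theorem is
needed. We have not found this identity in the literature on graph limits. Our
target is a soft version of the one in \cite[Theorem~4.3]{BCKL}, and the point is
to treat its vertex weights as independent variables. The role of connectedness
is the familiar one from Mayer's expansion.
\end{itemize}
Lemma~\ref{lem:local} is standard (compare \cite[Section~4]{CF}), and we include
its proof. The only outside tools are Cauchy's estimate for Taylor coefficients,
dominated convergence for series, and Lagrange interpolation.

\section{Three lemmas}

Let $p$ be a probability distribution on $Q$, and let $B$ be a real symmetric
$Q\times Q$ matrix with $|B_{ij}|\le1$. Give the vertices $v$ of $G$ independent
random colours $x_v$ with law $p$, and write $b_{uv}=B_{x_ux_v}$. Define the
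polynomial $Z_G$, which satisfies $Z_G(0)=1$, and the Taylor coefficients
$a_m(G)$ by
\[
Z_G(z)=\E\prod_{uv\in E(G)}(1+zb_{uv}),\qquad
\log Z_G(z)=\sum_{m\ge1}a_m(G)z^m .
\]
Throughout, $r=1/(8D)$.

\begin{lemma}\label{lem:bound}
If $G$ has all degrees at most $D$, then $\log Z_G$ is holomorphic in the disc
$|z|<r$, and $|a_m(G)|\le|G|\,r^{-m}$ for all $m$.
\end{lemma}

\begin{proof}
Fix a complex $z$ with $|z|<r$. For $S\subseteq V(G)$, let $W_S$ be the product of
$1+zb_{uv}$ over the edges with both ends in $S$, and let $Z_S=\E W_S$. For
$U\subseteq V(G)$, a \emph{$U$-function} is a random variable $g$ with $|g|\le1$
that depends only on the colours of the vertices in $U$. We prove by induction on
$|S|$ that
\begin{align}
|Z_S-Z_{S-v}|&\le\tfrac13|Z_{S-v}|
  &&\text{for every $v\in S$,}\label{eq:ratio}\\
|\E[gW_S]|&\le2^{|U\cap S|}\,|Z_S|
  &&\text{for every $U$ and every $U$-function $g$.}\label{eq:test}
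\end{align}
If $U\cap S=\emptyset$, then $g$ and $W_S$ are independent, and \eqref{eq:test}
holds. This also settles $S=\emptyset$.

Otherwise let $v\in U\cap S$, let $\ell=|U\cap S|$, and let $N$ be the set of
neighbours of $v$ in $S$. Multiplying out the factors at $v$ gives
\[
gW_S-gW_{S-v}=\sum_{\emptyset\ne T\subseteq N}z^{|T|}
\Bigl(g\prod_{u\in T}b_{uv}\Bigr)W_{S-v}.
\]
The expression in parentheses is a $(U\cup T)$-function, and $U\cup T$ has at
most $\ell-1+|T|$ vertices in $S-v$. Apply \eqref{eq:test} for $S-v$ to each
term. Since $\sum_{T\neq\emptyset}(2r)^{|T|}\le(1+2r)^D-1\le e^{1/4}-1<\frac13$,
we get
\begin{equation}\label{eq:key}
\bigl|\E[gW_S]-\E[gW_{S-v}]\bigr|\le\tfrac13\cdot2^{\ell-1}|Z_{S-v}|.
\end{equation}
The case $g=1$, $U=\{v\}$ of \eqref{eq:key} is \eqref{eq:ratio}, and it implies
$|Z_{S-v}|\le\frac32|Z_S|$. For general $g$, combining \eqref{eq:key} with
\eqref{eq:test} for $S-v$ gives
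\[
|\E[gW_S]|\le\tfrac43\cdot2^{\ell-1}|Z_{S-v}|\le2^{\ell}|Z_S|.
\]
This completes the induction.

Now start from $Z_\emptyset=1$ and add the vertices one at a time. By
\eqref{eq:ratio}, no $Z_S$ vanishes in the disc, and $Z_G$ is a product of $|G|$
ratios $Z_S/Z_{S-v}$, each within $\frac13$ of $1$. The sum of their principal
logarithms is a holomorphic logarithm of $Z_G$. It is real for real $z$ and has
modulus at most $|G|\log\frac32\le|G|$. Cauchy's estimate gives the bound on
$a_m(G)$.
\end{proof}

We regard a set $A$ of edges as a graph whose vertex set $V(A)$ consists of the
ends of these edges.

\begin{lemma}\label{lem:local}
For fixed $p$, $B$ and $m$, the coefficient $a_m(G)$ is a finite linear
combination of the numbers $\inj(F,G)$ with $F$ connected, and the combination
does not depend on $G$.
\end{lemma}

\begin{proof}
Give each edge its own variable, and consider the power series
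$L_G=\log\E\prod_{uv\in E(G)}(1+z_{uv}b_{uv})$. For $A\subseteq E(G)$, let
$\gamma(A)$ be the sum of the coefficients of those monomials of degree $m$ that
involve exactly the variables of $A$. Then
$a_m(G)=\sum_{1\le|A|\le m}\gamma(A)$.

Setting the variables outside $A$ to zero turns $L_G$ into $L_A$, so $\gamma(A)$
depends only on the isomorphism type of $A$. If $A$ is the vertex-disjoint union
of nonempty $A_1$ and $A_2$, then $L_A=L_{A_1}+L_{A_2}$ by independence, so
$\gamma(A)=0$. Hence $a_m(G)=\sum_F\gamma(F)\inj(F,G)/\inj(F,F)$, summed over the
isomorphism types of connected graphs with between $1$ and $m$ edges.
\end{proof}

\begin{lemma}\label{lem:read}
Let $F$ be a connected graph on $\{1,\dots,k\}$ with $m\ge1$ edges. Take
$Q=\{0,1,\dots,k\}$ and $p_0=1-p_1-\dots-p_k$. Let $B_{ij}=1$ if $ij\in E(F)$, and
$B_{ij}=0$ otherwise. Then $a_m(G)$ is a polynomial of degree at most $2m$ in
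$p_1,\dots,p_k$, and its coefficient of $p_1p_2\cdots p_k$ is $\inj(F,G)$.
\end{lemma}

\begin{proof}
The product $\prod_{uv\in A}b_{uv}$ is $1$ if the colouring of $V(A)$ is a
homomorphism $A\to F$, and is $0$ otherwise. In particular it is $0$ if colour $0$
occurs on $V(A)$. Thus $Z_G=1+Y$ with
\[
Y=\sum_{(A,\varphi)}z^{|A|}\prod_{v\in V(A)}p_{\varphi(v)},
\]
summed over nonempty $A\subseteq E(G)$ and homomorphisms $\varphi\colon A\to F$.
We have $\log Z_G=Y-Y^2/2+Y^3/3-\cdots$, and the terms of $Y^s$ are indexed by
sequences $(A_1,\varphi_1),\dots,(A_s,\varphi_s)$. Since $|A_j|\ge1$ and
$|V(A_j)|\le2|A_j|$, the coefficient of $z^m$ is a polynomial of degree at most
$2m$ in $p_1,\dots,p_k$.

Suppose a term of $Y^s$ equals $z^mp_1\cdots p_k$. Each $p_i$ occurs once, so the
maps $\varphi_j$ are injective and their images partition $V(F)$ into $s$ nonempty
parts. Together these maps therefore cover $\sum_j|A_j|=m$ distinct edges of $F$,
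each lying inside a part. These are all the edges of $F$. Since $F$ is connected,
$s=1$, and $\varphi_1\colon A_1\to F$ is an isomorphism. Conversely, every
isomorphism from a subgraph of $G$ onto $F$ gives one such term of $Y$. The
inverses of these isomorphisms are exactly the injective homomorphisms $F\to G$.
\end{proof}

\section{Proof of the theorem}

Given $p$ and $B$, put $c_{n,m}=a_m(G_n)/|G_n|$. By Lemma~\ref{lem:bound},
\begin{equation}\label{eq:series}
f_n(z):=\frac{\log Z_{G_n}(z)}{|G_n|}=\sum_{m\ge1}c_{n,m}z^m
\quad\text{for }|z|<r,\qquad |c_{n,m}|\le r^{-m}.
\end{equation}
If $H$ is a target with $w_i/\sum_jw_j=p_i$ and $w_{ij}=1+zB_{ij}$, where
$0<z<r$, then by definition
\begin{equation}\label{eq:translate}
\frac{\log t(G_n,H)}{|G_n|}=f_n(z)+\log\Bigl(\frac1q\sum_iw_i\Bigr).
\end{equation}

\paragraph{(i)$\Rightarrow$(ii).}
Let $H$ be as in (ii), and put $z=e^{1/(4eD)}-1$. Then $|w_{ij}-1|\le z$. The
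inequality $e^y\le1/(1-y)$ for $y<1$ gives $z\le1/(4eD-1)<r$. Take
$p_i=w_i/\sum_jw_j$ and $B_{ij}=(w_{ij}-1)/z$. By (i) and Lemma~\ref{lem:local},
each $c_{n,m}$ converges as $n\to\infty$. The series \eqref{eq:series} is
dominated by $\sum_m(z/r)^m$, so $f_n(z)$ converges. Now apply
\eqref{eq:translate}.

\paragraph{(ii)$\Rightarrow$(iii).}
Take $\varepsilon_q=1/(4eD)$.

\paragraph{(iii)$\Rightarrow$(i).}
Let $F$ be connected, with $k$ vertices and $m\ge1$ edges; the one-vertex graph is
trivial. Take $Q$ and $B$ from Lemma~\ref{lem:read}, so that $q=k+1$. Let
$\Omega\subset\mathbb R^k$ be an open box around $(1/q,\dots,1/q)$ so small that
$qp_0,\dots,qp_k\in[e^{-\varepsilon_q},e^{\varepsilon_q}]$ whenever
$(p_1,\dots,p_k)\in\Omega$.

Fix a point of $\Omega$. For $0<z<\min(\varepsilon_q,r/2)$, condition (iii)
applies to the target with $w_i=qp_i$ and $w_{ij}=1+zB_{ij}$, so $f_n(z)$
converges by \eqref{eq:translate}. We deduce by induction on $j$ that $c_{n,j}$
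converges. For such $z$, \eqref{eq:series} gives
\[
\Bigl|\,c_{n,j}-z^{-j}\Bigl(f_n(z)-\sum_{i<j}c_{n,i}z^i\Bigr)\Bigr|
\le\sum_{i>j}r^{-i}z^{i-j}\le2zr^{-j-1}.
\]
The expression subtracted from $c_{n,j}$ converges by the induction hypothesis.
Hence $\limsup_nc_{n,j}-\liminf_nc_{n,j}\le4zr^{-j-1}$, and we let $z\to0$.

By Lemma~\ref{lem:read}, the $c_{n,m}$ are polynomials in $p_1,\dots,p_k$ of degree
at most $2m$, and we have shown that they converge at every point of $\Omega$. By
Lagrange interpolation on a fixed product grid of $(2m+1)^k$ points in $\Omega$,
their coefficients converge. The coefficient of $p_1\cdots p_k$ is
$\inj(F,G_n)/|G_n|$, which proves (i). \qed

\begin{remark}
The proof gives slightly more than was stated. In (ii), the vertex weights may be
any positive numbers, and the edge weights need only satisfy $|w_{ij}-1|<1/(8D)$.
In the converse, targets on $k+1$ vertices suffice for all connected $F$ on $k$
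vertices, whereas \cite{LML} uses $2|E(F)|$ colours.
\end{remark}

\end{document}
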